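\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rel}{\rightsquigarrow}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the KZB equations for twisted traces of
intertwiners for Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Belavin and Drinfeld \cite{BD} attached a classical r-matrix to every
isometry $T:\Gamma_1\to\Gamma_2$ without periodic points between two parts
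of a Dynkin diagram. Schiffmann \cite{S} found that periodic points may be
allowed if one passes to dynamical r-matrices $r_T(\la)$. By a construction
of Felder \cite{Fel}, each of these defines a system of
Knizhnik-Zamolodchikov-Bernard (KZB) equations. Extending \cite{Ber} and
\cite{E}, Etingof and Schiffmann \cite{ES1} solved these equations for every
symmetrizable Kac-Moody algebra $\g$ and every nondegenerate triple
$(\Gamma_1,\Gamma_2,T)$. Their solutions are the functions
$\delta_B(\la)\Tr(\Phi_1\cdots\Phi_NBe^\la)$, where the $\Phi_i$ are
intertwiners, $B$ is a map of Verma modules induced by $T$, and $\delta_B$
is a twisted Weyl denominator.

The proof in \cite{ES1} inserts the Casimir operator into the trace and
carries its Cartan, lowering and raising parts around the trace in three
separate computations. This leaves terms in which a module interacts with
itself. They are evaluated using the periodic orbits of $T$ on roots and
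the eigenvalues of powers of $B$ on root spaces, and are then matched with a
product formula for $\delta_B$. A further computation, with two cases, gives
a second order equation. There is also a quantum version \cite{ES2}, which
requires a quantization of $r_T$.

The shortest earlier derivation known to us is that of Stokman
\cite[\S2.1]{St} (see also \cite{SR}). It covers the case where $T$ is the
identity of the whole diagram and $\g$ and all modules are finite
dimensional. Stokman writes the Casimir element in terms of the r-matrix,
pushes the two legs of the r-matrix to the two ends of
$\Phi_1\cdots\Phi_N$, and compares them by conjugating one of them by
$e^\la$. For a general triple this conjugation is not available, since $B$
changes the highest weight, is not invertible, and does not come from an
endomorphism of $\g$.

In this paper we prove the theorem of Etingof and Schiffmann in full from
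one identity for the operator $\BB=Be^\la$. If $r_T(\la)=\sum a\otimes b$,
it reads
$$\sum\big(a\otimes b\,\BB+b\otimes \BB\,a\big)
=-\sum_j x_j\otimes\frac{\partial\BB}{\partial x_j}.$$
The main point is that this identity also controls the denominator. Letting
its first tensor factor act on the Verma modules, we get all the properties
of $\delta_B$ that we need, without computing $\delta_B$. Thus the periodic
orbits, the eigenvalues and the product formula drop out of the proof, and
so does the second twisting map $B^{-1}$ of \cite{ES1}. The KZB equations
follow by adding three instances of the intertwining property, and the
second order equation follows from the same identity. The equations for
evaluation modules over affine algebras are special cases and need no
parallel proof.

Formula (\ref{E:m}) below and the treatment of the intertwiners in
Section~3.3 are Stokman's, adapted to general $T$. In his case the identity
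above amounts to \cite[Lemma 2.14]{St}, and we claim no improvement there.
The use of the Casimir operator to get a differential equation for a
character goes back to Freudenthal \cite{Fr}, and this equation is applied
to $M_{-\rho}$ in \cite[\S3.3]{ES1}. We apply it with a variable highest
weight.

\section{Dynamical r-matrices for Kac-Moody algebras}

\paragraph{Preliminaries.} Let $\g=\n_-\oplus\h\oplus\n_+$ be a
symmetrizable Kac-Moody algebra with simple roots $\Gamma$, and let $Q_+$ be
the set of sums of simple roots. We identify $\h^*$ with $\h$ by a standard
invariant form $(\,,\,)$. Choose dual bases $(e_p)$ of $\n_+$ and $(f_p)$ of
$\n_-$ consisting of root vectors, and $\rho\in\h$ with
$2(\rho,\alpha)=(\alpha,\alpha)$ for $\alpha\in\Gamma$. We use three
standard facts \cite[Theorem 2.2, Theorem 9.11, Corollary 2.6]{K}. First,
$[e,f]=(e,f)\alpha$ for $e\in\g_\alpha$, $f\in\g_{-\alpha}$. Second, $\n_-$
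is defined by the Serre relations among its Chevalley generators $f_\alpha$,
$\alpha\in\Gamma$. Third, if $(x_j)_{j\in I}$ is an orthonormal basis of
$\h$, the Casimir operator
$$C=2\rho+\sum_{j\in I}x_j^2+2\sum_pf_pe_p$$
is the scalar $\Delta_\mu=(\mu,\mu+2\rho)$ on the Verma module $M_\mu$.

\paragraph{Definition.} Let $T:\Gamma_1\to\Gamma_2$ be a bijection between
subsets of $\Gamma$ which preserves inner products. One calls
$(\Gamma_1,\Gamma_2,T)$ a \textit{generalized Belavin-Drinfeld triple}. Let
$\h_0$ be the span of the vectors $\alpha-T\alpha$, $\alpha\in\Gamma_1$, and
let $\fl=\h_0^\perp\subset\h$. The triple is \textit{nondegenerate} if
$\h=\fl\oplus\h_0$.

\paragraph{}We fix a nondegenerate triple and note that $\rho\in\fl$. We
take $I=I_1\sqcup I_2$, with $x_j\in\fl$ for $j\in I_1$ and $x_j\in\h_0$ for
$j\in I_2$, and denote by $P$ the orthogonal projection of $\h$ onto $\h_0$.
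For $\gamma',\gamma\in\h$ we write
$$\gamma'\rel\gamma\quad\text{if}\quad\gamma-\gamma'\in\h_0\ \text{ and }\
(\gamma',\alpha)=(\gamma,T\alpha)\ \text{ for all }\alpha\in\Gamma_1.$$
These conditions are linear in the pair $\gamma',\gamma$. We have
$\xi\rel\xi$ for $\xi\in\fl$, and $\beta\rel T\beta$ for $\beta$ in the span
of $\Gamma_1$.

\begin{lem}\label{L:cayley}
The equations $(\alpha-T\alpha,C_Tx)=(\alpha+T\alpha,x)$,
$\alpha\in\Gamma_1$, define a skew-symmetric operator $C_T$ on $\h_0$ (the
Cayley transform). If $\gamma'\rel\gamma$, then
$C_T(\gamma-\gamma')=P(\gamma+\gamma')$.
\end{lem}

\begin{proof}
The equations have at most one solution in $\h_0$, by nondegeneracy. If
$\gamma'\rel\gamma$, then $P(\gamma+\gamma')$ is a solution for
$x=\gamma-\gamma'$, because
$$(\alpha-T\alpha,\gamma+\gamma')-(\alpha+T\alpha,\gamma-\gamma')
=2(\alpha,\gamma')-2(T\alpha,\gamma)=0.$$
Every $x\in\h_0$ has the form $T\beta-\beta$. Hence $C_Tx$ exists, and
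$(x,C_Tx)=(T\beta-\beta,T\beta+\beta)=0$.
\end{proof}

As in \cite{ES1}, functions of $\la\in\fl$ will be formal series
$e^{(\xi,\la)}\sum_{\beta\in Q_+}c_\beta e^{-(\beta,\la)}$. The
\textit{order} of $e^{-(\beta,\la)}$ is the height of $\beta$. It is well
defined because the height vanishes on $\h_0$. We write $\partial_x$ for the
derivative in $\la$ along $x\in\fl$, and put $\partial_j=\partial_{x_j}$ and
$\nabla^2=\sum_{j\in I_1}\partial_j^2$.

Set $Bf_\alpha=f_{T\alpha}$ for $\alpha\in\Gamma_1$, and $Bf_\alpha=0$ for
the other simple roots. This sends each Serre relation to a Serre relation
or to zero, so it defines an endomorphism $B$ of $\n_-$ and of $U\n_-$. Let
$A=Be^{\mathrm{ad}\,\la}$, so that $A^lf=e^{-l(\alpha,\la)}B^lf$ for
$f\in\g_{-\alpha}$. The dynamical r-matrix of \cite{S}, \cite{ES1} is
\begin{equation}\label{E:r}
\begin{split}
r_T(\la)=&-\frac12\sum_{j\in I}x_j\otimes x_j
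+\frac12\sum_{j\in I_2}C_Tx_j\otimes x_j\\
&-\sum_p\frac{1}{1-A}f_p\otimes e_p+\sum_pe_p\otimes\frac{A}{1-A}f_p,
\end{split}
\end{equation}
where the fractions are expanded in powers of $A$. We abbreviate it to
$\sum a\otimes b$. Since $C_T$ is skew-symmetric, multiplying the two legs
gives
\begin{equation}\label{E:m}
\sum ab=d-\frac12C,\qquad\text{where}\quad
d=\rho+\sum_p\Big[e_p,\frac{A}{1-A}f_p\Big].
\end{equation}
The series $d$ has coefficients in $\h$, because $B$ preserves the grading
of $\n_-$ by height.

\section{Twisted traces of intertwining operators}

\paragraph{3.1. Traces.} Let $\mu'\rel\mu$, and let $v_{\mu'}$, $v_\mu$ be
highest weight vectors of $M_{\mu'}$, $M_\mu$. Define $B:M_{\mu'}\to M_\mu$
by $B(uv_{\mu'})=B(u)v_\mu$ for $u\in U\n_-$, and put $\BB=Be^\la$. The map
$B$ sends weight $\mu'-\beta$ to weight $\mu-T\beta$ if $\beta$ is in the
span of $\Gamma_1$, and kills the other weight spaces. Therefore
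\begin{equation}\label{E:w}
\text{if $m$ has weight $\gamma'$ and $Bm\neq0$, then $Bm$ has a weight
$\gamma$ with $\gamma'\rel\gamma$.}
\end{equation}
In particular, $x\BB=\BB x=\partial_x\BB$ for $x\in\fl$.

Let $V_1,\ldots,V_N$ belong to the category $\mathcal O$, and let
$$\Phi_i:M_{\mu_i}\to M_{\mu_{i-1}}\otimes V_i,\qquad \mu_0=\mu',\quad
\mu_N=\mu,$$
be any intertwiners. Their composition is a map
$\Phi=\Phi_1\cdots\Phi_N:M_\mu\to M_{\mu'}\otimes V$, where
$V=V_1\otimes\cdots\otimes V_N$. Put
$$F=\Tr_{|M_{\mu'}}(\Phi\BB),\qquad
\delta_B=\big(\Tr_{|M_{-\rho}}\BB\big)^{-1},\qquad \F=\delta_BF.$$
The functions $\F^{v_1,\ldots,v_N}(\la,\mu)$ of \cite{ES1} are obtained by
taking for $\Phi_i$ the intertwiner with leading coefficient
$v_i\in V_i[\mu_i-\mu_{i-1}]$. The relation $\mu'\rel\mu$ combines the two
conditions imposed there, on the highest weights and on the total weight
$\nu=\mu-\mu'\in\fl^\perp$. We need no genericity assumption.

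Each coefficient of $\BB$ vanishes outside finitely many weight spaces, so
the traces are defined and cyclic. All sums over the terms of $r_T$ below
are finite in each order. Indeed, up to a given order the only infinite part
of $r_T$ is $-\sum f_p\otimes e_p$, almost all $\BB f_p$ vanish, and almost
all $e_p$ kill any given vector of a module in $\mathcal O$.

\paragraph{3.2. An identity for the twisting operator.}

\begin{prop}\label{P:main}
Whenever $\mu'\rel\mu$, we have the following equality of series with
coefficients in $\g\otimes\mathrm{Hom}(M_{\mu'},M_\mu)$:
\begin{equation}\label{E:main}
\sum\big(a\otimes b\,\BB+b\otimes\BB\,a\big)
=-\sum_{j\in I_1}x_j\otimes\partial_j\BB.
\end{equation}
\end{prop}

\begin{proof}
We split the left hand side according to whether the first factor lies in
$\n_+$, $\h$ or $\n_-$. The $\n_+$-part is
$$\sum_pe_p\otimes\Big(\Big(\frac{A}{1-A}f_p\Big)\BB
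-\BB\Big(\frac{1}{1-A}f_p\Big)\Big).$$
It vanishes, since $\BB f=(Af)\BB$ for $f\in\n_-$ by the definition of $B$.

The $\h$-part sends a vector $m$ as in (\ref{E:w}) to $y\otimes\BB m$,
where, by Lemma~\ref{L:cayley},
$$y=-\tfrac12(\gamma+\gamma')+\tfrac12C_T(\gamma-\gamma')
=-\tfrac12(1-P)(\gamma+\gamma')=-\sum_{j\in I_1}(\gamma',x_j)x_j.$$
It kills the weight vectors killed by $B$. So it equals the right hand side
of (\ref{E:main}).

For $m$ in a Verma module $M$, put
$\kappa(m)=\sum_pf_p\otimes e_pm\in\n_-\otimes M$. The $\n_-$-part is
$$\Big(\frac{1}{1-A}\otimes1\Big)\big((B\otimes B)\kappa-\kappa B\big)e^\la,$$
so we must show that $(B\otimes B)\kappa(m)=\kappa(Bm)$. For
$\alpha\in\Gamma$ we have
\begin{equation}\label{E:kappa}
\kappa(f_\alpha m)=(\mathrm{ad}f_\alpha\otimes1+1\otimes f_\alpha)\kappa(m)
+f_\alpha\otimes\alpha m.
\end{equation}
Indeed, pairing the first factor with $e\in\n_+$ turns this into
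$ef_\alpha m=f_\alpha em+[e,f_\alpha]m$, with $[e,f_\alpha]$ split into its
components in $\n_+$ and $\h$. Our claim is trivial for $m=v_{\mu'}$. Assume
it for $m$ and apply $B\otimes B$ to (\ref{E:kappa}). If
$\alpha\notin\Gamma_1$ we get zero, and $B(f_\alpha m)=0$ as well. If
$\alpha\in\Gamma_1$, then $B(\alpha m)=(T\alpha)Bm$ by (\ref{E:w}), and we
get the right hand side of (\ref{E:kappa}) for $T\alpha$ and $Bm$, which is
$\kappa(B(f_\alpha m))$. The claim follows by induction.
\end{proof}

\begin{lem}\label{L:den}
We have $d=\delta_B^{-1}\sum_{j\in I_1}(\partial_j\delta_B)\,x_j$.
\end{lem}

\begin{proof}
Apply the two maps $y\otimes X\mapsto yX$ and $y\otimes X\mapsto Xy$ to
(\ref{E:main}). By (\ref{E:m}) we obtain
\begin{equation}\label{E:heat}
\big(d-\tfrac12\Delta_\mu\big)\BB=-\nabla^2\BB-\sum b\,\BB\,a
=\BB\big(d-\tfrac12\Delta_{\mu'}\big).
\end{equation}

First take $\mu'=\alpha\in\Gamma_1$ and $\mu=T\alpha$, so that
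$\Delta_\mu=\Delta_{\mu'}$. On the highest weight vector, the outer terms of
(\ref{E:heat}) give $(d,T\alpha)=(d,\alpha)$. Thus $d$ has coefficients in
$\fl$, and $d\,\BB=\partial_d\BB$, where
$\partial_d=\sum_{j\in I_1}(d,x_j)\partial_j$.

Next take $\mu'=\mu=\xi-\rho$ with $\xi\in\fl$. Then
$\Tr\,\BB=e^{(\xi,\la)}u$, where $u=\delta_B^{-1}$. Since
$\Tr(b\,\BB\,a)=\Tr(ab\,\BB)$, the trace of the first equality in
(\ref{E:heat}) is
$$(\nabla^2+2\partial_d-\Delta_\mu)\big(e^{(\xi,\la)}u\big)=0.$$
As $\Delta_\mu=(\xi,\xi)-(\rho,\rho)$, this says that
\begin{equation}\label{E:xi}
2\big[\partial_\xi u+(d,\xi)u\big]
+\big[\nabla^2u+2\partial_du+(\rho,\rho)u\big]=0
\qquad\text{for all }\xi\in\fl.
\end{equation}
The first bracket is linear in $\xi$ and the second does not depend on
$\xi$, so both vanish. The vanishing of the first is the lemma.
\end{proof}

\paragraph{3.3. The KZB equations.} We can now prove the main theorem of
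\cite{ES1}.

\begin{theo}[{\cite[Theorem 3.1]{ES1}}]\label{T:KZB}
For $i=1,\ldots,N$,
$$\Big(\sum_{j\in I_1}x_{j|V_i}\partial_j
+\sum_{k>i}r_T(\la)_{|V_i\otimes V_k}
-\sum_{k<i}r_T(\la)_{|V_k\otimes V_i}\Big)\F
=\frac12\big(\Delta_{\mu_i}-\Delta_{\mu_{i-1}}\big)\F.$$
\end{theo}

\begin{proof}
For $0\le k\le N$ put
$\langle y\rangle_k=\Tr(\Phi_1\cdots\Phi_k\,y\,\Phi_{k+1}\cdots\Phi_N\BB)$,
where $y$ acts on $M_{\mu_k}$. For $y\in\g$ the intertwining property reads
$[\Phi_k,y]=y_{|V_k}\Phi_k$, whence
$\langle y\rangle_k-\langle y\rangle_{k-1}=y_{|V_k}F$. From this and the
rule $[\Phi_i,ab]=[\Phi_i,a]b+a[\Phi_i,b]$ we get, for any $a,b\in\g$,
\begin{equation}\label{E:three}
\begin{aligned}
\sum_{k>i}a_{|V_i}b_{|V_k}F
&=a_{|V_i}\langle b\rangle_N-a_{|V_i}\langle b\rangle_i,\\
-\sum_{k<i}a_{|V_k}b_{|V_i}F
&=b_{|V_i}\langle a\rangle_0-b_{|V_i}\langle a\rangle_{i-1},\\
\langle ab\rangle_i-\langle ab\rangle_{i-1}
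&=a_{|V_i}\langle b\rangle_i+b_{|V_i}\langle a\rangle_{i-1}.
\end{aligned}
\end{equation}
Add these lines and sum over the terms $a\otimes b$ of $r_T$. By
(\ref{E:m}), the third line contributes
$\big(d_{|V_i}-\frac12(\Delta_{\mu_i}-\Delta_{\mu_{i-1}})\big)F$ on the
left. By cyclicity and (\ref{E:main}), the total on the right is
$$\sum\big(a_{|V_i}\Tr(\Phi\,b\,\BB)+b_{|V_i}\Tr(\Phi\,\BB\,a)\big)
=-\sum_{j\in I_1}x_{j|V_i}\partial_jF.$$
Multiplication by $\delta_B$ now gives the theorem, since by
Lemma~\ref{L:den}
\[
\delta_B\Big(d_{|V_i}+\sum_{j\in I_1}x_{j|V_i}\partial_j\Big)F
=\sum_{j\in I_1}x_{j|V_i}\partial_j\F.\qedhere
\]
\end{proof}

\paragraph{3.4. The second order equation.} Put
$$S_T(\la)=\sum_p\Big(\frac{A}{(1-A)^2}f_p\otimes e_p
+e_p\otimes\frac{A}{(1-A)^2}f_p\Big)
-\sum_{j\in I_2}\frac{1-C_T}{2}x_j\otimes\frac{1-C_T}{2}x_j.$$
By $(y\otimes y')_{|V_k\otimes V_l}$ we mean $y_{|V_k}y'_{|V_l}$, also when
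$k=l$.

\begin{theo}[{\cite[Theorem 3.2]{ES1}}]\label{T:second}
We have
$$\Big(\nabla^2-\sum_{k,l=1}^NS_T(\la)_{|V_k\otimes V_l}\Big)\F
=(\mu+\rho,\mu+\rho)\F.$$
\end{theo}

\begin{proof}
Write $\langle y\rangle=\Tr(\Phi y\BB)$. For $y\in\g$ and
$X:M_{\mu'}\to M_\mu$ of finite rank, cyclicity and the intertwining
property give
\begin{equation}\label{E:cyc}
\Tr(\Phi Xy)=\Tr(\Phi yX)-y_{|V}\Tr(\Phi X).
\end{equation}
In particular $y_{|V}F=0$ for $y\in\fl$. Apply $\Tr(\Phi\,\cdot\,)$ to the
first equality of (\ref{E:heat}) and to the second factor of (\ref{E:main}),
and use (\ref{E:cyc}). This gives
\begin{gather}
(\nabla^2+2\partial_d-\Delta_\mu)F=\sum a_{|V}\langle b\rangle,
\label{E:one}\\
\langle y\rangle=\sum_{j\in I_1}(y,x_j)\partial_jF-\sum(y,b)\,a_{|V}F.
\label{E:two}
\end{gather}
For (\ref{E:two}) we paired the first factor with $y\in\g$ and used the
relation $\sum\big((y,a)b+(y,b)a\big)=-y$, which is immediate from
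(\ref{E:r}).

Let $\sum a'\otimes b'$ be a second copy of $r_T$. From (\ref{E:r}) and
the duality of the bases $(e_p)$ and $(f_p)$ we read off
$$\sum(b,x_j)\,a=-\frac12x_j\quad(j\in I_1),\qquad
-\sum(b,b')\,a\otimes a'=S_T(\la)-\frac14\sum_{j\in I_1}x_j\otimes x_j.$$
Substitute (\ref{E:two}) into (\ref{E:one}). Since $\fl$ kills $F$, the
right hand side becomes $\sum_{k,l}S_T(\la)_{|V_k\otimes V_l}F$. Since
$F=u\F$ and both brackets in (\ref{E:xi}) vanish, the left hand side is
$u\big(\nabla^2-(\rho,\rho)-\Delta_\mu\big)\F$. The theorem follows.
\end{proof}

\paragraph{Remark.} In \cite{ES1} the first term of $S_T$ appears as the sum
of $e^{-(s+v)(\alpha,\la)}B^sf_p\otimes B^{-v}e_p$ over $p$, $s\ge0$ and
$v\ge1$, and the second as its flip. Here $\alpha$ is the weight of $e_p$,
and $B^{-1}$ is the endomorphism of $\n_+$ defined by $T^{-1}$. The
isomorphism induced by $T$ between the subalgebras generated by
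$\g_{\pm\alpha}$ for $\alpha\in\Gamma_1$ and for $\alpha\in\Gamma_2$
preserves the invariant form, because it does so on generators. Hence
$B^{-1}$ is the transpose of $B$, and that sum is
$\sum A^{s+v}f_p\otimes e_p$, in agreement with our formula.

\section{Twisted traces for affine Lie algebras}

\paragraph{}Evaluation modules do not lie in $\mathcal O$, so we first let
the $V_i$ be arbitrary $\h$-diagonalizable $\g$-modules. The intertwiner
$\Phi_i$ now takes values in $\prod_\gamma M_{\mu_{i-1}}[\gamma]\otimes V_i$.
The coefficients of $F$ lie in the direct product of the spaces
$V_1[\omega_1]\otimes\cdots\otimes V_N[\omega_N]$. Each component is a finite
sum, since the $\omega_i$ and the initial weight determine all the
intermediate weights.

\begin{prop}\label{P:weight}
Theorems \ref{T:KZB} and \ref{T:second} hold for arbitrary
$\h$-diagonalizable modules $V_i$.
\end{prop}

\begin{proof}
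The category $\mathcal O$ served only to make the sums coming from
$\sum f_p\otimes e_p$ finite. Their terms, in (\ref{E:three}) and
(\ref{E:one}), are combinations of
$$\langle f_pe_p\rangle_k,\qquad
f_{p|V_i}\langle e_p\rangle_k\ \ (k\ge i),\qquad
e_{p|V_i}\langle f_p\rangle_k\ \ (k<i).$$
Fix $\omega_1,\ldots,\omega_N$ and an order. Then only finitely many pairs
$\gamma',\gamma$ in (\ref{E:w}) contribute. In the first two expressions
$e_p$ is applied to $M_{\mu_k}[\gamma-\omega_{k+1}-\cdots-\omega_N]$. In the
third, $f_p$ must map into $M_{\mu_k}[\gamma'+\omega_1+\cdots+\omega_k]$.
These weights do not depend on $p$, and the weights of $M_{\mu_k}$ lie in
$\mu_k-Q_+$. So almost all terms vanish.
\end{proof}

\paragraph{}Now let $\g$ be the untwisted affine algebra of a simple Lie
algebra $\bar\g$, with the normalized invariant form, and let $g$ be the
dual Coxeter number. Let $c$ be the central element with $(\rho,c)=1$. Adding
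a multiple of $c$ to $\rho$, we arrange that $(\rho,\rho)=0$. Then $c$ and
$\rho$ are the central element and the grading element of the principal
realization used in \cite[\S\S4,5]{ES1}. Every triple is nondegenerate here.
Indeed, $\h_0$ is spanned by real combinations of roots orthogonal to
$\rho$, and the form is positive definite on such combinations.

Let $\bar\h=\{c,\rho\}^\perp\subset\h$, and let $(\bar x_j)$ be an
orthonormal basis of $\bar\fl=\fl\cap\bar\h$. Since $c,\rho\in\fl$,
\begin{equation}\label{E:split}
\sum_{j\in I_1}x_j\otimes x_j
=\sum_j\bar x_j\otimes\bar x_j+c\otimes\rho+\rho\otimes c.
\end{equation}

For $y\in\bar\g[t,t^{-1}]\oplus\C c$ with $[\rho,y]=sy$, put
$\ev_z(y)=z^s\,y|_{t=1,\,c=0}$. Given finite dimensional $\bar\g$-modules
$W_i$, let $V_i=\bigoplus_{s\in\C}W_iz_i^s$, where $y$ acts by
$\ev_{z_i}(y)$ and $\rho$ acts by $z_i\,\partial/\partial z_i$. These
modules are $\h$-diagonalizable and contain the evaluation modules of
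\cite[\S5]{ES1}. Set
$$\bar r_T(z)=(\ev_z\otimes\ev_1)\,r_T,\qquad
\bar S_T(z)=(\ev_z\otimes\ev_1)\,S_T,$$
omitting from $r_T$ the multiple of $c\otimes\rho+\rho\otimes c$, which acts
by zero. The tensors $r_T$ and $S_T$ are $\rho$-invariant, so they act on
$V_i\otimes V_l$ by $\bar r_T(z_i/z_l)$ and $\bar S_T(z_i/z_l)$.

Fix a level $k\neq-g$ and weights $\bar\mu_0,\ldots,\bar\mu_N\in\bar\h$ with
$\bar\mu_0\rel\bar\mu_N$, and put
$$\mu_i=\bar\mu_i+\frac kg\,\rho-\frac{g(\bar\mu_i,\bar\mu_i)}{2(k+g)}\,c.$$
Lemma~\ref{L:cayley} gives $(\bar\mu_0,\bar\mu_0)=(\bar\mu_N,\bar\mu_N)$, so
$\mu_0\rel\mu_N$. For any intertwiners with these highest weights, we
restrict $\F$, $\bar r_T$ and $\bar S_T$ to
$$\la=\bar\la+\frac{2\pi\sqrt{-1}\,\tau}{g}\,\rho,\qquad\bar\la\in\bar\fl.$$
This is the parameter $\tilde\la$ of \cite{ES1}, with $\tau$ read as the
coordinate along the grading element. Here $(\rho,\la)=0$, so $\delta_B$
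coincides with the normalizing factor $(\Tr_{|M_{k\rho/g}}\BB)^{-1}$ used
there.

\begin{theo}[{\cite[Theorems 5.1 and 5.2]{ES1}}]
The series $\F$ satisfies, for $i=1,\ldots,N$,
\begin{equation*}
\begin{split}
-\frac{k+g}{g}\,z_i\frac{\partial\F}{\partial z_i}
=\Big(\sum_j\bar x_{j|W_i}\partial_{\bar x_j}
&+\sum_{l>i}\bar r_T(z_i/z_l)_{|W_i\otimes W_l}\\
&-\sum_{l<i}\bar r_T(z_l/z_i)_{|W_l\otimes W_i}\Big)\F,
\end{split}
\end{equation*}
as well as
$$-\frac{k+g}{\pi\sqrt{-1}}\,\frac{\partial\F}{\partial\tau}
=\Big(\sum_j\partial_{\bar x_j}^2
-\sum_{i,l=1}^N\bar S_T(z_i/z_l)_{|W_i\otimes W_l}\Big)\F.$$
\end{theo}

\begin{proof}
By Proposition~\ref{P:weight}, Theorems \ref{T:KZB} and \ref{T:second}
apply. Their right hand sides vanish, because
$\Delta_{\mu_i}=(\mu_i+\rho,\mu_i+\rho)=0$. Expand their left hand sides by
(\ref{E:split}), and substitute
\[
c_{|V_i}=0,\qquad \rho_{|V_i}=z_i\frac{\partial}{\partial z_i},\qquad
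\partial_c\F=\frac{k+g}{g}\,\F,\qquad
\partial_\rho=\frac{g}{2\pi\sqrt{-1}}\,\frac{\partial}{\partial\tau}.\qedhere
\]
\end{proof}

\end{document}
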